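\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\vol}{\operatorname{vol}}

\title{Barycenters, shape changes, and homeomorphisms of tiling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Julien and Sadun proved that a homeomorphism of minimal, uniquely ergodic,
aperiodic tiling spaces with finite local complexity (FLC) factors into a
quasi-translation, a shape change and a mutual local derivation. They proved a
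parallel result for orbit equivalences without FLC. We give a short,
self-contained proof of both theorems. Taking barycenters within orbits turns
the given map into one that is nearly linear on each orbit, and the three
factors are then given by explicit formulas. The argument uses no cohomology and
no approximation theorem, and it does not require minimality.

\smallskip
\noindent
{\small {\it MSC codes:} 37A20 (primary), 37B50, 52C23 (secondary)}
\end{abstract}

\section{Introduction}

This paper concerns homeomorphisms between spaces of aperiodic tilings of
$\R^d$. These are compact spaces on which $\R^d$ acts freely by translation, and
they include the suspensions of aperiodic $\Z^d$-subshifts. When the tilings
have \emph{finite local complexity} (FLC), every homeomorphism carries orbits
onto orbits. Without FLC this is an additional hypothesis, and a homeomorphism
that satisfies it is an \emph{orbit equivalence}.

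There are three natural ways to produce such maps. A \emph{quasi-translation}
$T\mapsto T-t(T)$ slides each tiling by a vector that depends continuously on
the tiling, and so is homotopic to the identity. A \emph{shape change} deforms
the tiles and keeps track of how they fit together. A \emph{topological
conjugacy} is a homeomorphism that commutes with translations; it is an
\emph{MLD equivalence} if both it and its inverse are given by local rules.
Precise definitions are in Section~\ref{sec:tilings}.

The main result of Julien and Sadun \cite[Theorems 1.1 and 1.2]{JS18} is that
these maps account for everything. For FLC tilings it reads as follows.

\begin{thm}\label{main1}
Let $h:\Omega\to\Omega'$ be a homeomorphism of FLC tiling spaces, with $\Omega$
aperiodic and uniquely ergodic. There are an FLC tiling space $\Omega''$, a
quasi-translation $\tau:\Omega\to\Omega$, a shape change
$h_{sc}:\Omega\to\Omega''$ and an MLD equivalence $\phi:\Omega'\to\Omega''$, all
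three of them homeomorphisms, such that
\[
 \phi\circ h=h_{sc}\circ\tau .
\]
\end{thm}

For arbitrary tilings, conjugacies take the place of MLD equivalences.

\begin{thm}\label{main2}
Let $h:\Omega\to\Omega'$ be an orbit equivalence of tiling spaces, with $\Omega$
aperiodic and uniquely ergodic. There are a tiling space $\Omega''$, a
quasi-translation $\tau:\Omega\to\Omega$, a shape change
$h_{sc}:\Omega\to\Omega''$ and a topological conjugacy
$\phi:\Omega'\to\Omega''$, all three of them homeomorphisms, such that
$\phi\circ h=h_{sc}\circ\tau$.
\end{thm}

In \cite{JS18} the space $\Omega$ is also taken to be minimal. We will not need
this.

The one-dimensional case goes back to Parry and Sullivan \cite{PS75}; see
\cite{BCE17} for a detailed account. In higher dimensions, the only earlier proof
that we know is the one in \cite{JS18}. It attaches a cohomology class to $h$ and
then establishes three theorems: the class determines $h$ up to
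quasi-translation and MLD equivalence (or conjugacy), its image under the
Ruelle--Sullivan map of \cite{KP06} is invertible, and every class with
invertible image comes from a shape change. These rest in turn on isomorphisms
between the \v Cech, pattern-equivariant, de Rham and dynamical cohomologies, on
a Gottschalk--Hedlund theorem, on a description of local maps by transversals,
and on the approximation theorem of Rand and Sadun \cite{RS11}.

\bigskip

We use none of these results. Our starting point is that an aperiodic orbit is an
affine space, so tilings in the same orbit can be averaged. We replace $h(T)$ by
a weighted barycenter $g(T)$ of translates of $h(T)$, one for each tile of $T$ in
a large ball. The ergodic theorem makes $g$ nearly linear on orbits, hence a
homeomorphism. In the FLC case we use translates that have a marked point at the
origin. These are determined locally by $T$, and so is their barycenter.

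Now let $h_{sc}$ be the shape change that distorts each orbit exactly as $g$
does. The other two factors are
\[
 \tau=g^{-1}\circ h,\qquad \phi=h_{sc}\circ g^{-1}.
\]
No classification theorem is needed to compare $h$ with $h_{sc}$, because the
identity $\phi\circ h=h_{sc}\circ\tau$ holds by construction. Nor do we need a
separate theorem on the invertibility of the mean distortion, which comes out of
the estimate that makes $g$ nearly linear.

Several ideas in the argument have earlier sources. The use of unique ergodicity,
through an average over a large region, is taken from the proof of
\cite[Theorem 8.1]{JS18}. Large-scale averaging of homeomorphisms also appears in
the work of Kwapisz \cite{Kwa11}. Making a map local by averaging translates is
the idea of \cite{RS11}, and adjusting a map so that it sends one transversal
into another is done in \cite{PS75,BCE17,Jul17}. Interpolation from the points of
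a Delone set is used by Kellendonk \cite{Kel08}. Versions of
Proposition~\ref{prop:cocycle} are in \cite{Kwa10,Jul17,JS18}. Our contribution
is to combine these ideas into one formula for $g$, from which the decomposition
can be read off. Apart from elementary analysis and topology, the only outside
input is the uniform ergodic theorem, whose one-line proof we recall.

Section~\ref{sec:tilings} fixes the definitions, and Section~\ref{sec:cocycle}
describes how $h$ acts on orbits. The map $g$ is built in
Section~\ref{sec:bary}, and both theorems are proved in
Section~\ref{sec:decomp}. Section~\ref{sec:remarks} relates the construction to
the invariants of \cite{JS18}.

\section{Tiling spaces and shape changes}\label{sec:tilings}

Following \cite[Section 2]{JS18}, we record a tiling as a labeled point set, for
instance by marking one point in each tile and labeling it with the type of the
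tile. This recoding is a conjugacy, and is an MLD equivalence for FLC tilings. We
write $p\in T$ when $p$ is one of the points of $T$. The closed ball of radius
$K$ about the origin is $B_K$. Two tilings \emph{agree on $B_K$} if they have the
same points there, with the same labels.

\begin{defin}
A \emph{tiling space} $\Omega$ is a nonempty, compact, translation-invariant
family of subsets of $\R^d$, labeled by a compact metric space, that are Delone
with common constants $r,R>0$. That is, distinct points of any $T\in\Omega$ are
at least $r$ apart, and $T$ meets every closed ball of radius $R$. The
\emph{transversal} of $\Omega$ is the compact set
$\Xi=\{T\in\Omega: 0\in T\}$. The space has \emph{FLC} if, for each $K$, only
finitely many labeled patches $T\cap B_K$ occur with $T\in\Xi$. It is
\emph{aperiodic} if $T-x=T$ implies $x=0$, and \emph{uniquely ergodic} if it has
exactly one invariant probability measure.
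\end{defin}

The topology is the usual metrizable one. Two tilings are close if their points
in a large ball can be matched so that matched points, and their labels, are
close. We use the following immediate consequences.

\begin{enumerate}[(a)]
\item Near any $T_0\in\Omega$ there is a continuous function $q$ with
$q(T)\in T$. Indeed, fix $p_0\in T_0$ and let $q(T)$ be the point of $T$ at
distance less than $r/2$ from $p_0$.

\item If $u$ is continuous on $\{(T,p):p\in T\}$ and vanishes for large $|p|$,
then $\sum_{p\in T}u(T,p)$ is continuous in $T$.

\item Tilings that agree on a large ball are close. If $\Omega$ has FLC, then
close elements of $\Xi$ agree exactly on a large ball. In that case the patch
$T\cap B_K$ is a locally constant function on $\Xi$, and $\Xi$ has a basis of
clopen sets.

\item Let $u:\Omega_1\to\Omega_2$ be continuous, where $\Omega_2$ has FLC, and let
$K,\eta>0$. There is an $N$ such that, if $T$ and $T'$ agree on $B_N$, then
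$u(T)-v$ and $u(T')$ agree on $B_K$ for some $v$ with $|v|<\eta$. To see this,
note that $u(T)$ and $u(T')$ are close by uniform continuity. Choose matched
points $p\in u(T)\cap B_R$ and $p'\in u(T')$, apply (c) to $u(T)-p$ and
$u(T')-p'$, and set $v=p-p'$.
\end{enumerate}

\begin{defin}
A continuous map $u$ between FLC tiling spaces is \emph{local} if for each $K$
there is an $N$ such that $u(T)\cap B_K$ depends only on $T\cap B_N$. An
\emph{MLD equivalence} is a conjugacy $u$ such that $u$ and $u^{-1}$ are local.
\end{defin}

For a map that commutes with translations, it is enough to check locality for
$K=1$.

We next recall the shape changes of \cite[Section 8]{JS18}; see also
\cite{CS06,Kel08}. A continuous function $\alpha$ from $\Omega$ to the
$d\times d$ matrices defines, for each $T$, an $\R^d$-valued $1$-form
$x\mapsto\alpha(T-x)$ on $\R^d$. Such forms are called \emph{weakly pattern
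equivariant} (weakly PE). They are \emph{strongly PE} if $\alpha(T)$ depends only
on $T\cap B_{R_1}$ for some $R_1$.

\begin{defin}\label{def:shape}
Suppose that these forms are closed, and that their primitives $A_T$, normalized
by $A_T(0)=0$, are homeomorphisms of $\R^d$. The \emph{shape change} defined by
$\alpha$ moves each point $p\in T$ to $A_T(p)$ and gives it the label
$\ell(T-p)$:
\[
 h_{sc}(T)=\bigl\{\bigl(A_T(p),\,\ell(T-p)\bigr) : p\in T\bigr\}.
\]
For shape changes of FLC spaces, $\alpha$ must be strongly PE, and the label of
$T\in\Xi$ is $\ell(T)=T\cap B_{R_0}$ for a sufficiently large $R_0>R_1$. In the
general setting the label is $\ell(T)=T$.
\end{defin}

Since $A_{T-x}(y)=A_T(x+y)-A_T(x)$, we have
\begin{equation}\label{eq:hsc}
 h_{sc}(T-x)=h_{sc}(T)-A_T(x).
\end{equation}
This is the formula by which \cite{JS18} defines $h_{sc}$ on one dense orbit
before extending it by continuity, so the two definitions agree. We will check
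directly that our shape change is a homeomorphism onto a tiling space.

From now on, the \emph{FLC case} is the setting of Theorem~\ref{main1}, and the
\emph{general case} is that of Theorem~\ref{main2}. We use the same constants $r$
and $R$ for $\Omega$ and $\Omega'$, and call their transversals $\Xi$ and $\Xi'$.

\section{The cocycle of a homeomorphism}\label{sec:cocycle}

We first show that $h$ acts continuously on orbits and cannot shrink them too
much.

\begin{prop}\label{prop:cocycle}
In both cases, $h$ is an orbit equivalence and $\Omega'$ is aperiodic. The
function $a:\Omega\times\R^d\to\R^d$ defined by
\[
 h(T-x)=h(T)-a(T,x)
\]
is continuous, and there is a constant $C>0$ such that
\begin{equation}\label{eq:lower}
 |x|\le C\bigl(1+|a(T,x)|\bigr)\qquad\text{for all $T$ and $x$.}
\end{equation}
\end{prop}

\begin{proof}
Fix $T_0\in\Omega$, and let $q$ be given by (a) near $h(T_0)$. For $T$ near $T_0$,
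the map $x\mapsto h(T-x)-q(h(T-x))$ is continuous from a small ball about the
origin into $\Xi'$. In the FLC case, $\Xi'$ is totally disconnected. In the
general case, the image lies in the intersection of $\Xi'$ with one orbit, which
is a countable metric space and so is also totally disconnected. Either way the
map is constant. Hence, for $(T,x)$ near $(T_0,0)$,
\begin{equation}\label{eq:chart}
 h(T-x)=h(T)-\bigl[\,q(h(T))-q(h(T-x))\,\bigr],
\end{equation}
and the vector in brackets is continuous in $(T,x)$. The same reasoning applies to
$h^{-1}$.

By \eqref{eq:chart}, the orbit containing $h(T-x)$ is a locally constant function
of $x$. Thus $h$ sends orbits into orbits. So does $h^{-1}$, and $h$ is an orbit
equivalence. It therefore induces a bijection $\R^d\to\R^d/\Gamma$ between the
orbits of $T$ and $h(T)$, where $\Gamma$ is the discrete group of periods of
$h(T)$. This bijection is a homeomorphism, by \eqref{eq:chart} and its analogue
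for $h^{-1}$. Then $\R^d/\Gamma$ is simply connected, so $\Gamma=0$.

It follows that $a$ is well defined and that
\begin{equation}\label{eq:cocycle}
 a(T,x+y)=a(T,x)+a(T-x,y).
\end{equation}
By \eqref{eq:chart} and compactness, $a$ is continuous, hence bounded, on
$\Omega\times B_\delta$ for some $\delta>0$. Writing
$a(T,x)=\sum_{j=0}^{n-1}a(T-jx/n,\,x/n)$ with $n>|x|/\delta$ shows that $a$ is
continuous everywhere and grows at most linearly in $x$, uniformly in $T$. The
same holds for the cocycle $a'$ of $h^{-1}$. Since $x=a'(h(T),a(T,x))$, this
gives \eqref{eq:lower}.
\end{proof}

\section{Straightening by barycenters}\label{sec:bary}

The next theorem is the heart of the proof.

\begin{thm}\label{thm:straight}
There is a continuous function $s:\Omega\to\R^d$ such that $g(T)=h(T)-s(T)$ is a
homeomorphism $\Omega\to\Omega'$, and such that
\begin{equation}\label{eq:g}
 g(T-x)=g(T)-A_T(x)
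\end{equation}
for maps $A_T:\R^d\to\R^d$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $A_T(x)$ is smooth in $x$, and it and all its $x$-derivatives are continuous
in $(T,x)$. Moreover $A_T(0)=0$ and $DA_T(x)=\alpha(T-x)$ for a continuous
matrix-valued function $\alpha$ on $\Omega$.
\item Each $A_T$ is a bijection, and there are constants $\eps,\lambda>0$ with
\[
 \eps|x-y|\le|A_T(x)-A_T(y)|\le\lambda|x-y|\qquad\text{for all $T,x,y$.}
\]
\item In the FLC case, $g$ is local and $\alpha$ is strongly PE.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The construction.} In the FLC case, choose a continuous
$\sigma:\Xi\to\R^d$ with $\sigma(T)\in h(T)$. Such functions exist locally by (a),
and by (c) we can patch them together over a finite clopen partition of $\Xi$. In
the general case, let $\sigma=0$. For $p\in T$, put
\[
 f_T(p)=a(T,p)+\sigma(T-p).
\]
This is continuous in $(T,p)$. In the FLC case, $\sigma(T-p)$ is a point of
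$h(T)-a(T,p)$, so \emph{$f_T$ sends points of $T$ to points of $h(T)$}.

Fix a smooth function $w\ge0$ that is positive on $B_R$ and vanishes outside
$B_{2R}$. We interpolate $f_T$, and then average over a ball whose radius $L$ will
be chosen below:
\[
 F_T(x)=\frac{\sum_{p\in T}w(p-x)\,f_T(p)}{\sum_{p\in T}w(p-x)},
 \qquad
 G_T(x)=\frac1{\vol B_L}\int_{B_L}F_T(x+y)\,dy .
\]
The denominators are positive. By (b), $F_T(x)$, $G_T(x)$ and all their
$x$-derivatives are continuous in $(T,x)$. Define
\[
 s(T)=G_T(0),\qquad A_T(x)=G_T(x)-s(T),\qquad \beta(T)=DF_T(0).
\]

\emph{Proof of \eqref{eq:g} and \upshape(i).} By \eqref{eq:cocycle},
$f_{T-x}(p-x)=f_T(p)-a(T,x)$. Weighted averages inherit this identity:
\[
 F_{T-x}(y)=F_T(x+y)-a(T,x),\qquad G_{T-x}(y)=G_T(x+y)-a(T,x).
\]
Setting $y=0$ in the second equation gives
\begin{equation}\label{eq:A}
 A_T(x)=a(T,x)+s(T-x)-s(T),
\end{equation}
which is equivalent to \eqref{eq:g}. Differentiating the first equation at $y=0$
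gives $DF_T(x)=\beta(T-x)$. Hence $DA_T(x)=\alpha(T-x)$, where
\[
 \alpha(T)=\frac1{\vol B_L}\int_{B_L}\beta(T-y)\,dy .
\]

\emph{Proof of \upshape(ii).} Let $\mu$ be the invariant probability measure on
$\Omega$, and let $M=\int\beta\,d\mu$. As $L\to\infty$, the average $\alpha(T)$
tends to $M$ uniformly in $T$. This is the uniform ergodic theorem: for any
$L_n\to\infty$ and any $T_n$, every weak limit of the uniform measures on
$T_n-B_{L_n}$ is invariant, and so equals $\mu$.

Let $\eps=1/(3C)$, with $C$ as in \eqref{eq:lower}, and fix $L$ so that
$\nr{\alpha(T)-M}\le\eps$ for all $T$. Then $A_T-M$ is $\eps$-Lipschitz. By
\eqref{eq:lower} and \eqref{eq:A},
\[
 3\eps|x|\le1+|a(T,x)|\le 1+2\nr{s}_\infty+|Mx|+\eps|x| .
\]
Replacing $x$ by $nx$, dividing by $n$ and letting $n\to\infty$, we find
$|Mx|\ge2\eps|x|$. The inequalities in (ii) follow, with $\lambda=\nr M+\eps$.
Also $M$ is invertible, and for each $z$ the map $x\mapsto x-M^{-1}(A_T(x)-z)$ is
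$\frac12$-Lipschitz. Its fixed point solves $A_T(x)=z$, so $A_T$ is onto.

By \eqref{eq:g} and aperiodicity, $g$ now maps the orbit of $T$ bijectively onto
the orbit of $h(T)$. Since $h$ is a bijection on the sets of orbits, $g$ is a
continuous bijection of compact metric spaces, and so is a homeomorphism.

\emph{Proof of \upshape(iii).} Let $\rho=L+2R+1$. For $x\in B_1$, the vector
$G_T(x)$ is a weighted average of the vectors $f_T(p)$ with $p\in T\cap B_\rho$,
and the weights depend only on $x$ and $T\cap B_\rho$. Let $\kappa$ be a bound for
these $|f_T(p)|$, valid for all $T$. Then $|s|\le\kappa$.

Let $K\ge r$. By (d) and the uniform continuity of $f$ on
$\{(T,p):p\in T\cap B_\rho\}$, there is an $N\ge\rho$ such that, whenever $T$ and
$T'$ agree on $B_N$,
\begin{itemize}
\item $h(T)-v$ and $h(T')$ agree on $B_{K+\kappa}$ for some $v$ with $|v|<r/2$,
and
\item $|f_T(p)-f_{T'}(p)|<r/2$ for all $p\in T\cap B_\rho$.
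\end{itemize}
For such $p$, both $f_T(p)-v$ and $f_{T'}(p)$ are points of $h(T')$. They are less
than $r$ apart, so they are equal. Averaging, we get $G_T-v=G_{T'}$ on $B_1$.
Therefore $\alpha(T)=\alpha(T')$ and $s(T)-v=s(T')$. Finally,
\[
 g(T)=(h(T)-v)-s(T')\qquad\text{and}\qquad g(T')=h(T')-s(T')
\]
agree on $B_K$.
\end{proof}

\section{The decomposition}\label{sec:decomp}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Take $s$, $g$, $A_T$ and $\alpha$ from Theorem~\ref{thm:straight}, and let
$h_{sc}$ be the shape change defined by $\alpha$. In the FLC case, take $R_0>R_1$
large enough that $T\cap B_{R_0}$ determines $g(T)\cap B_{\lambda R+1}$. Set
\[
 \Omega''=h_{sc}(\Omega),\qquad \tau=g^{-1}\circ h,\qquad
 \phi=h_{sc}\circ g^{-1},
\]
so that $\phi\circ h=h_{sc}\circ\tau$. It remains to identify these objects.

\smallskip
\emph{$\Omega''$ is a tiling space.} By (ii), $h_{sc}(T)$ is Delone with constants
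$\eps r$ and $\lambda R$, and its points in $B_K$ come from points of $T$ in
$B_{K/\eps}$. As $A$ and $\ell$ are continuous, so is $h_{sc}$, and $\Omega''$ is
compact. It is translation-invariant by \eqref{eq:hsc}, since $A_T$ is onto.

In the FLC case, $h_{sc}(T)\cap B_K$ depends only on $T\cap B_{K/\eps+R_0}$,
because $A_T(p)=\int_0^1\alpha(T-\theta p)\,p\,d\theta$. Moreover,
$0\in h_{sc}(T)$ only if $T\in\Xi$. Hence $\Omega''$ has FLC.

\smallskip
\emph{$\tau$ is a quasi-translation.} It is a homeomorphism, and by \eqref{eq:g}
it is given by $\tau(T)=T-t(T)$, where $A_T(t(T))=-s(T)$. The function $t$ is
continuous, since by (ii)
\[
 \eps\,|t(T)-t(T')|\le\bigl|A_{T'}(t(T))+s(T')\bigr|\longrightarrow0
 \qquad\text{as }T'\to T .
\]

\emph{$\phi$ is a conjugacy.} It is continuous and onto. It commutes with
translations, by \eqref{eq:hsc}, \eqref{eq:g} and the surjectivity of $A_T$. To
prove injectivity, let $S=g(T)$ and $S'=g(T')$, and suppose that $\phi(S)$ and
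$\phi(S')$ agree on $B_{\lambda R}$. They then share a labeled point in that ball,
say
\[
 y=A_T(p)=A_{T'}(p'),\qquad \ell(T-p)=\ell(T'-p').
\]
By \eqref{eq:g},
\[
 S-y=g(T-p),\qquad S'-y=g(T'-p').
\]
In the general case, equality of the labels means that $T-p=T'-p'$, so $S=S'$. In
the FLC case, it means that $T-p$ and $T'-p'$ agree on $B_{R_0}$. Then $S-y$ and
$S'-y$ agree on $B_{\lambda R+1}$, so $S$ and $S'$ agree on $B_1$. Applying this to
all translates of $S$ and $S'$ shows that $\phi$ is injective and that $\phi^{-1}$
is local.

In both cases, therefore, $\phi$ is a conjugacy and $h_{sc}=\phi\circ g$ is a
homeomorphism. This proves Theorem~\ref{main2}.

\smallskip
\emph{In the FLC case, $\phi$ is local.} Since $\phi^{-1}$ is local, there is a
$K\ge1$ such that $\phi(S)\cap B_K$ determines $S\cap B_R$. By (d) there is an
$N\ge R$ such that, if $S$ and $S'$ agree on $B_N$, then $\phi(S)-v=\phi(S-v)$
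agrees with $\phi(S')$ on $B_K$ for some $v$ with $|v|<r$. On $B_R$, the tiling
$S-v$ then agrees with $S'$, and hence with $S$. For a point $p\in S\cap B_R$,
this gives $p+v\in S$, which forces $v=0$. So $\phi(S)$ and $\phi(S')$ agree on
$B_K$. Thus $\phi$ is an MLD equivalence, and Theorem~\ref{main1} is proved.
\end{proof}

\section{Relation to the cohomological invariants}\label{sec:remarks}

The objects of \cite{JS18} can be recognized in the construction, although the
proof never needs them. Equation \eqref{eq:A} says that $A$ and $a$ differ by a
coboundary, so $\alpha$ represents the class of $h$, and $M$ is the image of that
class under the Ruelle--Sullivan map. The bound $|Mx|\ge2\eps|x|$ is the
invertibility statement of \cite[Theorem 7.1]{JS18}. The cohomological approach
gives more than the decomposition, since it also parametrizes all the spaces
homeomorphic to $\Omega$. We have not reproved that result.

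Unique ergodicity was used once, to make the averages of the single function
$\beta$ uniformly close to a constant matrix. By increasing $L$, the shape change
can be made as close to the linear map $M$ as we wish, in the sense that
$\sup_T\nr{\alpha(T)-M}$ is arbitrarily small. In particular each $A_T$ is a
diffeomorphism of $\R^d$. If we prefer tiles to marked points, applying $A_T$ to
the tiles of $T$ gives a tiling with exactly the combinatorics of $T$.

\end{document}
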